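\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\st}[2]{\medskip\noindent{\bf #1} {\em #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{On regular algebraic hypersurfaces of $\R^4$ and $\R^{n+1}$ with constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regular algebraic hypersurfaces of $\R^{n+1}$ with non-zero constant mean curvature. For $n=3$ we prove, with no restriction on the degree, that every connected component is a round $S^3$, $S^2\times\R$ or $S^1\times\R^2$. For arbitrary $n$ we prove that a component is a sphere or a round cylinder whenever its asymptotic cone has dimension at most $\max\{2,n/2\}$.
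\end{abstract}

\section{Introduction}

The zero set of a polynomial $p:\R^{n+1}\to\R$ is a {\em regular algebraic hypersurface} if $\nabla p\neq0$ at each of its points. Each connected component is then smooth, properly embedded and semialgebraic, and these are the only properties we shall use. The mean curvature $H$ will be the sum of the principal curvatures.

Up to rigid motions, the known connected examples with constant $H\ne0$ are
\begin{enumerate}
\item[(1)] the spheres $S^n(r)$;
\item[(2)] the round cylinders $S^k(r)\times\R^{n-k}$, $1\le k<n$.
\end{enumerate}
Barbosa and do Carmo \cite{BC} proved that there are no others when $n=2$, and asked whether the same is true for $n\ge3$.

Their theorem was extended to globally subanalytic surfaces of $\R^3$ in \cite{BBCF} and, allowing certain singularities, in \cite{Sa}. In higher dimensions, the results we know of restrict the degree of $p$. Perdomo and Tkachev \cite{PT} excluded degree three, which Perdomo \cite{Pe} had done for $n=2$. Barreto, Fontenele and Hartmann \cite{BFH} excluded all odd degrees and settled degree two.

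The {\em asymptotic cone} of a set $M$ consists of the limits of sequences $t_jx_j$ with $x_j\in M$ and $t_j\to0^+$. We prove the following.

\st{Theorem:}{Let $M\subset\R^{n+1}$, $n\ge2$, be a connected, smooth, properly embedded semialgebraic hypersurface with constant mean curvature $H\neq0$. Let $m$ be the dimension of its asymptotic cone. Then $m\le n-1$. If $m\le\max\{2,n/2\}$, then $M$ is congruent to $S^{n-m}(r)\times\R^m$ for some $r>0$.}

For $n=3$ the condition on $m$ is automatic, so the question is answered in $\R^4$.

\st{Corollary:}{A connected regular algebraic hypersurface of $\R^4$ with non-zero constant mean curvature is a round $S^3$, $S^2\times\R$ or $S^1\times\R^2$.}

We do not settle the question for all $n$; Section 4 describes what is left.

The proof in \cite{BC} rests on the structure theory of embedded ends in $\R^3$, which we do not use. We show that, in a generic direction at infinity, $M$ is a tube around a formal submanifold $\Sigma$. We then follow the tube along complex isotropic normal directions. Unless $\Sigma$ is flat, a logarithm appears, and this is incompatible with algebraicity. The mechanism is reminiscent of the exclusion of catenoidal ends in \cite{BC}.

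\section{Preliminaries}

If $M$ is compact, it is a sphere by Alexandrov's theorem. So let $M$ be non-compact, with asymptotic cone $C$ of dimension $m\geq 1$, and put $k=n-m\geq0$. Let $p\ne0$ be a polynomial vanishing on $M$. Let $\Omega$ be the component of $\R^{n+1}\setminus M$ into which the mean curvature vector points, and let $N$ be the unit normal pointing into $\Omega$. As observed in \cite{BFH}, $\Omega$ contains no ball of radius greater than $n/|H|$. Hence $\Omega$ also has asymptotic cone $C$.

Near a suitable smooth point, $C$ is a graph $x(y)$ over an open cone in $\R^m$, with $x$ homogeneous of degree one. Choose a semialgebraic orthonormal normal frame of $C$, homogeneous of degree zero. It gives coordinates $(y,\nu)\in\R^m\times\R^{k+1}$ on a thin conical neighborhood of this piece of $C$. Let $M_y,\Omega_y\subset\R^{k+1}$ be the fibres of $M$ and $\Omega$ there. They lie in the region $|\nu|=o(|y|)$, where the metric is asymptotically a flat product on sets of bounded size.

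Fix a countable real closed field $\mathbb F\subset\R$ over which all this is defined, and a point $y_0$ of the open cone whose coordinates are algebraically independent over $\mathbb F$. A {\em sector} is a conical neighborhood of $y_0$ with a bounded set removed. Limits in $y$ are taken as $|y|\to\infty$ and $y/|y|\to y_0/|y_0|$. We use the following standard facts, in which all sets and functions are semialgebraic over $\mathbb F$.

\st{Theorem A:}{{\rm(\cite{BCR}, \cite{Pa}.)} (i) A subset of $\R^m$ either contains a sector or misses one. A family of non-empty sets has a section. The members of a family have a bounded number of connected components.

(ii) A function on a sector is, on a smaller sector, a convergent series $\sum_{d\le d_0}a_d(y)$, which may be differentiated termwise. Here $d\in\frac1{N_0}\mathbb Z$, and $a_d$ is analytic, algebraic and homogeneous of degree $d$. Unless the function vanishes, we may take $a_{d_0}(y_0)\neq0$, and we call $d_0$ its degree. Only finitely many degrees occur in a family.

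(iii) A function of $(y,\theta)$, $\theta\in S^k$, has such an expansion, analytic in $\theta$ as well, locally uniformly for $\theta$ outside a closed nowhere dense semialgebraic set.}

By (i) and the definition of $C$, the fibres $M_y$ are non-empty on a sector.

\st{Proposition 1:}{Uniformly on $M_y$, the normal $N$ becomes orthogonal to $T_{x(y)}C$, and $m$ of the principal curvatures tend to zero. In particular $k\ge1$.}

\pf Otherwise, by Theorem A, the assertion fails along a section $s(y)$ of $M$. Since $s-x$ has degree less than one and $N\circ s$ is bounded, we have $ds-dx\to0$ and $d(N\circ s)\to0$. So the image of $ds$ is an $m$-dimensional tangent subspace, close to $TC$, on which the shape operator tends to zero. This is a contradiction. Finally, $k=0$ would give $H=0$. \hfill$\Box$

\medskip
From now on we scale so that $H=k$. The next proof is a weighted version of the argument of Montiel and Ros \cite{MR}. For related results on compact hypersurfaces, see \cite{CM}.

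\st{Proposition 2:}{There are finitely many semialgebraic maps $a_i(y)\in\Omega_y$, with $|a_i-a_j|\ge2-o(1)$ for $i\ne j$, such that $\Omega_y$ contains the balls $B_{1-o(1)}(a_i)$ and $\overline\Omega_y$ is contained in the union of the balls $B_{1+o(1)}(a_i)$.}

\pf The area of $M$ in a ball of fixed radius centered on $M$ is bounded below, by the monotonicity formula, and above, by Crofton's formula. Let $c(x)$ be the radius of the largest ball in $\Omega$ tangent to $M$ at $x$. By Proposition 1, $c\le1+o(1)$.

Let $R\to\infty$. Choose $\ell=R^s$, where $0<s<1$ and $s$ exceeds the degree of $\sup_{\Omega_y}|\nu|$. Put $\chi=\exp(-|y-Ry_0|/\ell)$, cut off at a distance comparable to $R$ from $Ry_0$. The cut-off causes only exponentially small errors. Set $\mathbf A=\int_M\chi$ and $\mathbf V=\int_\Omega\chi$.

The field $\chi\nu$ has divergence $(k+1+o(1))\chi$, and its divergence along $M$ is $(k+o(1))\chi$. The first variation formula therefore gives $\mathbf A=(k+1+o(1))\mathbf V$. On the other hand, $\Omega$ is covered by the points $x+tN$, $0<t\le c(x)$. By Proposition 1 and the inequality of the means, the Jacobian $\prod(1-t\kappa_i)$ is at most $(1-t)_+^k+o(1)$. Integrating and comparing, we obtain
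\begin{equation}\label{hk}
\int_M\chi\,(1-c)_+^{k+1}=o(\mathbf A).
\end{equation}

Let $D$ be the distance to the complement of $\Omega$. Consider a subsequential limit $D_\infty$ of translates of $D$ by points of $\Omega_y$. By Proposition 1 it is invariant under translations along $T_{x(y_0)}C$, and $D_\infty\le1$. By comparison with $M$, a smooth domain contained in $\{D_\infty>0\}$ has mean curvature at least $k$ wherever it touches $\{D_\infty=0\}$. If $D_\infty(q)=1$, the solid unit cylinder about $q+T_{x(y_0)}C$ is such a domain. Hopf's strong maximum principle shows that $D_\infty$ vanishes on its whole boundary. Hence the axes of two such cylinders coincide or are at distance at least $2$.

Put $Z^\epsilon=\{D\ge1-\epsilon\}$ and fix a small $\gamma>0$. It follows that, for small $\epsilon$ and on some sector, two points of a fibre of $Z^\epsilon$ are at distance less than $\gamma$ or greater than $2-\gamma$. By Theorem A(i), each fibre consists of a bounded number of small clusters. The set $\{c\ge1-\epsilon/2\}$ lies within bounded distance of them, so its weighted area is $O(\ell^m)$. By (\ref{hk}), $\mathbf A=O(\ell^m)$, and $\{c<1-\epsilon\}$ has weighted area $o(\ell^m)$ for every $\epsilon>0$.

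Suppose that every $M_y$ in a sector had a point at distance greater than $1+2\gamma$ from $Z^\epsilon$. Then $c<1-\epsilon$ in the $\gamma$-balls about these points, and $\{c<1-\epsilon\}$ would have weighted area at least a constant times $\ell^m$. So, on some sector, there are no such points.

In each cluster, for one fixed $\epsilon$, choose a point maximizing $D$. Let the $a_i$ be those choices along which $D\to1$. Any points of the fibres with $D\to1$ approach one of the $a_i$. Thus $M_y$ lies within $o(1)$ of the unit spheres centered at the $a_i$. If $\Omega_y$ had points staying away from the unit balls, a limit $\{D_\infty>0\}$ would contain the outer side of a unit cylinder near some point. It would then be touched by a piece of a half-space, which is impossible. \hfill$\Box$

\medskip
The limit spheres may touch, and $M$ may have small necks near the points of contact. We now show that these do not affect the expansion of $M$ around a suitably chosen sphere.

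\st{Proposition 3:}{For one of the maps $a=a_i$ there is a series $\rho=1+\sum_{d<0}\rho_d(y,\theta)$ with the following properties. Each $\rho_d$ is a polynomial in $\theta\in S^k$ whose coefficients are algebraic and homogeneous of degree $d$ in $y$. For $\theta$ in a dense open set, the series converges for large $y$, and $\nu=a+\rho\,\theta$ parametrizes an open piece of $M$.}

\pf Each difference $a_j-a_i$ converges or tends to infinity. Choose $a=a_i$ so that $0$ is a vertex of the convex hull of the finite limits $\lim(a_j-a)$. The points $p_j\in S^k$ at which the limit sphere touches the others then lie in an open hemisphere.

On the ray $a+s\theta$, let $\rho^-$ be the first $s>0$ giving a point outside $\Omega$, truncated at $2$. Let $\rho^+$ be the last $s\le3/2$ giving a point of $\overline\Omega$ at least as close to $a$ as to the other $a_j$. By Proposition 2, $\liminf\rho^-\ge1$ uniformly, and $\rho^\pm\to1$ locally uniformly away from the $p_j$.

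For generic $\theta$, Theorem A(iii) shows that each sheet of $M$ with $s\to1$ converges smoothly to the cylinder. So each has $\Omega$ on its inner side, and there is only one. Thus $\rho^+=\rho^-=1+\sum\rho_d$ for generic $\theta$.

Assume inductively that $P=1+\sum_{d'>d}\rho_{d'}$ is polynomial in $\theta$. The mean curvature of its graph is a series with polynomial coefficients. Looking at generic $\theta$, we see that it has the form $k+q(y,\theta)+\cdots$, with $q$ homogeneous of degree $d$. For $y=Ry_0+y'$ and $\mu<0$, the graph of $P+R^\mu\psi(y',\theta)$ has mean curvature
\begin{equation}\label{lin}
k+R^d\big(q(y_0,\theta)+o(1)\big)-R^\mu\big((\Delta+k)\psi+o(1)\big),
\end{equation}
where $\Delta$ is the Laplacian of the limit cylinder. This is at least $k$ where the graph touches $M$ from inside $\Omega$, and at most $k$ where it touches from outside. We pass to the limit in these inequalities by means of upper and lower relaxed limits \cite[\S6]{CIL}.

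Suppose that $\sup_\theta(P-\rho^-)_+$ has degree $\mu>d$. By (\ref{lin}), the upper relaxed limit $w$ of $R^{-\mu}(P-\rho^-)_+$ is a bounded subsolution of $\Delta+k$. It is positive somewhere and vanishes almost everywhere, contrary to the mean value inequality. Hence $\rho^-\ge P-O(|y|^d)$ on all of $S^k$.

Next, the supremum of $(\rho^+-P)_+$ over the set $\{\theta:|\theta-(a_j-a)/2|\ge s\text{ for all }j\ne i\}$ has a degree that is monotone in $s$ and takes finitely many values. This degree is therefore constant for small $s$. The same argument, applied on two nested such sets, gives $\rho^+\le P+O(|y|^d)$ locally uniformly away from the $p_j$.

Now take $\mu=d$. The lower relaxed limit of $R^{-d}(\rho^--P)$ is a supersolution of $(\Delta+k)u=q$ everywhere. The upper relaxed limit of $R^{-d}(\rho^+-P)$ is a subsolution away from the $p_j$. Both equal $u=\rho_d(y_0,\cdot)$ almost everywhere. So, as distributions on $S^k$,
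$$(\Delta+k)u=q-\sum c_j\delta_{p_j},\qquad c_j\ge0.$$

Let $\Gamma(\langle p_j,\theta\rangle)$ solve $(\Delta+k)\Gamma=-\delta_{p_j}+\lambda\langle p_j,\theta\rangle$, where $\lambda=(k+1)/|S^k|$. Then $u-\sum c_j\Gamma(\langle p_j,\theta\rangle)$ is a polynomial, so the sum is algebraic. The function $\Gamma$ satisfies $(1-t^2)\Gamma''-kt\Gamma'+k\Gamma=\lambda t$. Hence each of its analytic continuations equals $-\frac\lambda{k+1}t\log t+O(t)$ as $t\to\infty$. Restrict the sum to a generic great circle $\theta=s\bn+s^{-1}\bar\bn$ and continue it to $s=\infty$. We obtain
$$-\frac{\lambda}{k+1}\Big\langle\bn,\sum c_jp_j\Big\rangle\,s\log s+O(s).$$
Algebraicity forces $\sum c_jp_j=0$. Since the $p_j$ lie in an open hemisphere, all $c_j$ vanish, and $u$ is a polynomial. Being a polynomial of given degree is a semialgebraic condition, so it persists for $y$ near the generic point $y_0$. \hfill$\Box$

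\medskip
The rest of the argument is formal. Let $\K$ be the field of series $\sum_{d\le d_0}a_d$, $d\in\frac1{N_0}\mathbb Z$, where $a_d$ is a germ at $y_0$ of a complex algebraic function, homogeneous of degree $d$. We enlarge $N_0$ when needed. From now on $R>1$ is a fixed number, and $\|a\|=R^{\deg a}$. This is a complete non-archimedean absolute value. Non-zero constants have norm one, and $\|\partial a/\partial y_i\|\le R^{-1}\|a\|$. The {\em reduction} $\bar a$ of an element with $\|a\|\le1$ is its term of degree zero. Let $\kappa$ be the field of reductions.

Let $\T_r$ be the completion of $\K[\nu_0,\dots,\nu_k]$ in the norm $\|\sum a_I\nu^I\|_r=\max\|a_I\|r^{|I|}$. Inner products, and the notation $|\nu|^2$, are extended bilinearly.

Consider a real formal submanifold $\Sigma$, given by $Y\in\K^{n+1}$, that differs from the center $\nu=a(y)$ by terms of negative degree. We now use $\nu$ for normal coordinates about $\Sigma$, as in the construction of constant mean curvature tubes in \cite{MMP}. By Proposition 3 and the formal inverse function theorem, our hypersurface consists of the points $Y+\nu$ with
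$$\Phi:=|\nu|^2-1-\sigma=0,\qquad \sigma\in\T_1,\quad\|\sigma\|_1<1,$$
where $\sigma$ is harmonic in $\nu$. Moving $\Sigma$ by a normal field $b$ changes $\sigma$ by $-2\langle b,\nu\rangle$ plus terms of smaller norm. By successive approximation, we choose $\Sigma$ so that {\em $\sigma$ has no linear term}.

Let $A_\nu$ be the shape operator of $\Sigma$, and put $J=\det(1-A_\nu)$ and $E=\sum\nu_i\partial/\partial\nu_i$. Let $\nabla$ and $\dv$ be the horizontal gradient and divergence defined by the connections of $\Sigma$. The Euclidean metric is $|(1-A_\nu)dY|^2+|\nabla^\perp\nu|^2$. Thus $|\operatorname{grad}\Phi|^2=4(w^{-2}+\Phi)$, where
$$w^{-2}=1+\sigma-E\sigma+\tfrac14|\partial_\nu\sigma|^2+\tfrac14|(1-A_\nu)^{-1}\nabla\sigma|^2 .$$
The mean curvature of $\{\Phi=0\}$ is the Euclidean divergence of $\frac w2\operatorname{grad}\Phi$, minus $w$. Therefore, modulo $\Phi$,
\begin{gather}
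(k+E)w+wE\log J-\frac{\dv_\nu(Jw\,\partial_\nu\sigma)+\dv(Jw(1-A_\nu)^{-2}\nabla\sigma)}{2J}=k,\label{cmc}\\
p(Y+\nu)=0.\label{alg}
\end{gather}

We allow complex tangent and normal frames, with entries in $\K$ and constant Gram matrices. Given $\epsilon,\delta<1$, we call the frames {\em $(\epsilon,\delta)$-admissible} if the tangent vectors act on $\K$ with norm at most $\epsilon$, all connection coefficients have norm at most $\epsilon$, and all components of $A$ have norm at most $\delta$. We also write $\delta$ for the power of $|y|$ having that norm.

\st{Proposition 4:}{Suppose that, in $(\epsilon,\delta)$-admissible frames, $\|\sigma\|_1<1$ and (\ref{cmc}), (\ref{alg}) hold in $\T_1$ modulo $\Phi$. Then:

(a) for $1\le r<1/\delta$, we have $\|\sigma\|_r\le r\delta$, and (\ref{cmc}), (\ref{alg}) hold in $\T_r$ modulo $\Phi$;

(b) for every $\bn\in\C^{k+1}$ with $|\bn|^2=0$, the reduction of $A_\bn/\delta$ is nilpotent.}

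\pf Let $r\ge1$ and $\|\sigma\|_r<1$. Every $f\in\T_r$ is congruent modulo $\Phi$ to a unique harmonic series $\pi_\sigma f$. To find it, write $f=f_0+(|\nu|^2-1)f_1$ with $f_0$ harmonic, replace $|\nu|^2-1$ by $\sigma$, and iterate. It is unique because no non-zero harmonic polynomial is divisible by $|\nu|^2$ or by $|\nu|^2-1$. The construction gives $\|\pi_\sigma f\|_r\le\|f\|_r$ and $\|\pi_\sigma f-\pi_{\sigma'}f\|_r\le\|\sigma-\sigma'\|_r\|f\|_r$.

Equation (\ref{cmc}) now reads
\begin{equation}\label{fix}
\tfrac12(E+k)(E-1)\sigma=-\pi_\sigma\big(E\log J+\mathcal R(\sigma)\big).
\end{equation}
Each term of $\mathcal R$ contains $\sigma$, and also a second factor $\sigma$, a factor $A_\nu$, or two horizontal derivatives. On series without linear term, the operator on the left is an isometry. Discard the linear term on the right. For $r<1/\delta$, the result defines a contraction of any ball of $\T_r$ with radius in $[r\delta,1)$. By uniqueness in $\T_1$, its fixed point is $\sigma$. The harmonic representatives of both identities vanish in $\T_1$, hence in $\T_r$. This proves (a).

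Letting $r\to1/\delta$, we see that $\sigma$, $w$ and $J$ are power series in $\delta\nu$ with coefficients of norm at most one. Their constant terms reduce to $0$, $1$ and $1$. As series in $\delta\nu$, all terms containing $\partial_\nu\sigma$ or $\nabla\sigma$ reduce to zero.

Choose null vectors $\bn,\bn'$ with $\langle\bn,\bn'\rangle=1/2$. The polynomial $p(Y+\nu)$ in $\nu$ is not zero, since otherwise differentiation would show that all derivatives of $p$ vanish at $Y$. So, for a generic pair $\bn,\bn'$, its restriction to their span is not zero. It suffices to prove (b) for such $\bn$. Substitute
$$\nu=\delta^{-1}s\,\bn+\delta s^{-1}u\,\bn',$$
so that $|\nu|^2=u$. Work in the ring of series $\sum_{j\in\mathbb Z}b_js^j$ over $\K$ with $\|b_j\|\le1$ and $\|b_{-j}\|\le\delta^j$ for $j\ge0$. There the equation $u=1+\sigma(\nu)$ is solved by contraction. On the circle $\|s\|=r\delta$, $1<r<1/\delta$, the substitution is defined on $\T_r$ and kills $\Phi$. By (a), it turns (\ref{cmc}) and (\ref{alg}) into identities in this ring.

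Reduction of coefficients maps the ring homomorphically to $\kappa[[s]]$. After dividing (\ref{alg}) by a coefficient of largest norm, we find that $\bar u$ is algebraic over $\kappa(s)$. From (\ref{cmc}) we obtain
$$\Big(k+s\frac d{ds}\Big)(\bar J\bar w)=k\bar J,\qquad \bar w^{-2}=\bar u-s\bar u',\qquad \bar J=\det\big(1-s\,\overline{A_\bn/\delta}\big).$$
Let $Q=k\int_0^s s^{k-1}\bar J\,ds$, a polynomial. Then $\bar w=kQ/(sQ')$, and so
$$\Big(\frac{\bar u}s\Big)'=-\frac1{k^2}\Big(\frac{Q'}Q\Big)^2.$$
Since $\bar u$ is algebraic, the right side has no residues. If $Q$ has distinct roots $s_i$ with multiplicities $m_i$, this means that
$$\sum_{j\ne i}\frac{m_im_j}{s_i-s_j}=0\quad\text{for all }i.$$
Multiplying by $s_i$ and summing gives $\sum_{i<j}m_im_j=0$. So $Q$ has only one root. Hence $Q=s^k$ and $\bar J=1$, which proves (b). \hfill$\Box$

\section{Proof of the Theorem}

Proposition 1 gives $m\le n-1$. Real orthonormal frames are $(R^{-1},\delta)$-admissible for every $\delta<1$ with $\delta\ge\|A\|$.

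If $A=0$, then $\Sigma$ is an affine $m$-plane, and $\sigma=0$ by Proposition 4(a). The open piece of $M$ in Proposition 3 then lies on a round cylinder. Since $M$ is analytic, connected and closed, it is that cylinder. So we assume that $\delta=\|A\|>0$ and seek a contradiction.

\medskip\noindent{\bf The case $m\le k$.} Evaluate the reduction of $A/\delta$ at a generic real point. This gives a non-zero linear family $S_\nu$, $\nu\in\R^{k+1}$, of real symmetric $m\times m$ matrices. Choose $e$ and a real vector $v\ne0$ with $S_ev=\lambda v$, $\lambda\ne0$. Since $k+1>m$, there is a real $\nu\ne0$ with $S_\nu v=0$. For a suitable $c\in\C$ the vector $\bn=e+c\nu$ is null, and $S_\bn v=\lambda v$. This contradicts Proposition 4(b).

This covers $m\le n/2$, and leaves only the following case.

\medskip\noindent{\bf The case $m=2$, $k=1$.} Write $\delta=R^{\alpha-2}$.

\st{Claim 1:}{$\|\sigma\|_1\le\delta^2$ and $\|\tr A_\nu\|_1\le R^{-2}\delta^2$.}

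We have $E\log J=-\tr A_\nu+O(\delta^2)$. The linear term plays no part in determining $\sigma$ from (\ref{fix}), which gives the first bound. Let $\tau$ be the larger of the norms of $\tr A_\nu$ and of the odd part of $\sigma$. The terms of (\ref{fix}) with horizontal derivatives have norm at most $R^{-2}\delta^2$. The others involve $A$ only through $J=1-\tr A_\nu+\det A_\nu$. Taking odd parts therefore gives $\tau\le\max\{R^{-2}\delta^2,\delta\tau\}$, and the claim follows.

\medskip
If $C$ were curved near $x(y_0)$, its second fundamental form would be the leading term of $A$. It would be trace-free and would annihilate the radial direction, which is impossible in dimension two. So $C$ is planar there, and $\alpha<1$.

Take complex coordinates $z,\ t=\bar z$ on this plane and $\zeta,\ \eta=\bar\zeta$ on its orthogonal complement. The metric is $dz\,dt+d\zeta\,d\eta$. After a translation, $\Sigma$ is a graph $\zeta=\varphi(z,t)$, $\eta=\psi(z,t)$, where $\varphi$ and $\psi=\bar\varphi$ have degree $\alpha$. Let $e_z,e_t,\bn,\bar\bn$ be null frames with leading terms $\partial_z,\partial_t,\partial_\zeta,\partial_\eta$. By Claim 1 and reality, we may assume that $\|A_\bn(e_t,e_t)\|=\delta$, interchanging $z$ and $t$ if necessary.

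\st{Claim 2:}{Up to terms of degree at most $\alpha-3$, we have $\varphi=F(z)$ and $\psi=G(t)$. Here $F=c_0z^\alpha+\cdots$ and $G=\bar F$ are finite sums of powers, $c_0\ne0$ and $\alpha\neq0$.}

Let $b=\|A_\bn(e_z,e_z)\|$, and suppose that $b>R^{\alpha-5}$. Then $\Lambda=(\delta/b)^{1/4}<R^{3/4}$. For a power $\lambda$ of $|y|$ with $1\le\|\lambda\|\le\Lambda$, consider the frames
$$\lambda e_z,\quad\lambda^{-1}e_t,\quad\lambda^2\bn,\quad\lambda^{-2}\bar\bn.$$
By Claim 1 they are $(R^{-1/4},\delta)$-admissible. Pass from $\|\lambda\|=1$ to $\|\lambda\|=\Lambda$ in two equal steps. Each step rescales the normal coordinates by at most $\Lambda<1/\delta$, so Proposition 4(a) carries the hypotheses of that proposition from each frame to the next. In the last frame, the $zz$ and $tt$ components of $A_{\lambda^2\bn}$ both have norm $\delta$, and the mixed component is smaller. This contradicts Proposition 4(b). Hence $b\le R^{\alpha-5}$.

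The $\eta$-component of $\bn$ has norm $\|\psi_z\psi_t\|$. So, up to a factor of norm one, $A_\bn(Y_z,\cdot)$ equals $d\psi_z$ plus terms of norm at most $R^{2\alpha-3}\|\psi_z\|$. Also $|Y_z|^2=\varphi_z\psi_z$, so the $e_t$-component of $Y_z$ has norm at most $R^{\alpha-1}\|\psi_z\|$. Using Claim 1 again, we get
$$R^{-1}\|\psi_z\|=\|d\psi_z\|\le\max\{R^{\alpha-5},\,R^{2\alpha-3}\|\psi_z\|\}.$$
Since $2\alpha-3<-1$, it follows that $\|\psi_z\|\le R^{\alpha-4}$. Thus the terms of $\psi$ of degree greater than $\alpha-3$ are powers of $t$. As $\delta=R^{\alpha-2}$, the leading term is not constant. This proves the claim.

\medskip
We now use $v=z+G'(t)\zeta$ in place of $z$. Degrees refer to the variables $(v,t)$.

\st{Claim 3:}{The hypersurface has a formal parametrization
$$\zeta=f(v,t)+\xi,\qquad \eta=G(t)+g(v,t)+\xi^{-1}+V,\qquad V=\sum_{l\ne0,-2}u_l(v,t)\,\xi^l .$$
Here $V$ has negative degree and involves finitely many powers of $\xi$ in each degree, $\deg g\le\alpha-3$, and $\deg(f-F(v))<\alpha$.}

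We have $\delta^2<R^{\alpha-3}$. So, by Claims 1 and 2, the hypersurface agrees up to terms of degree at most $\alpha-3$ with the unit tube around the curve $\zeta=F$, $\eta=G$. This tube is
$$(z,t,\zeta,\eta)=\big(z_0-G'\xi_0,\ t_0-F'\xi^*,\ F+\xi_0,\ G+\xi^*\big),\qquad \xi^*=\frac1{(1+F'G')\xi_0},$$
where $F$ and $G$ are evaluated at $z_0$ and $t_0$. On it,
$$v=z_0+G'(t)F(z_0)+\big(G'(t)-G'(t_0)\big)\xi_0,\qquad \eta-G(t)=\xi^*+G(t_0)-G(t).$$
Thus $v$, $t$ and $\zeta-\xi_0$ contain no positive powers of $\xi_0$. Moreover $\eta-G(t)-\xi_0^{-1}$ contains only negative powers and has degree at most $3\alpha-4$.

Since $v-z_0$ has degree less than one, we can invert the change of variables. We then choose $f$ by successive approximation so as to remove the term in $\xi^{-2}$. These operations create no positive powers. So on the tube $g=0$, and $f-F(v)$ has degree less than $\alpha$. The neglected terms change $f$ and $g$ by terms of degree at most $\alpha-3$. This proves the claim.

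\medskip
A graph $\eta=\phi(z,t,\zeta)$ has mean curvature $w_\zeta-(w\phi_t)_z-(w\phi_z)_t$, where $w^{-2}=\phi_z\phi_t-\phi_\zeta$. Put $\phi=G+U(v,t,\zeta)$, $h=G''(t)$ and $\mathcal D=\partial_t+h\zeta\partial_v$. The equation becomes
$$w_\zeta-\partial_v(w\,\mathcal DU)-\mathcal D(wU_v)=1,\qquad w^{-2}=U_v\,\mathcal DU-U_\zeta .$$
Pass to $\xi=\zeta-f$, which replaces $\partial_v,\partial_t$ by $\partial_v-f_v\partial_\xi,\ \partial_t-f_t\partial_\xi$. Write $u_0=g$ and $u_{-2}=f$, and expand. We obtain
\begin{equation}\label{rec}
\sum_l\Big(l(l+2)u_l-4\,\partial_v\partial_tu_l-4h\,\partial_v^2u_{l-1}\Big)\xi^{l+1}=\mathcal N .
\end{equation}
Call $l+1$ the {\em mode} of $u_l$. Each term of $\mathcal N$ is a constant times $\xi^j$ times a product of at least two factors $u_l$ and some factors $h$, all possibly differentiated. Writing $\#$ for the number of occurrences in such a term, we have:
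\begin{enumerate}
\item[(i)] $j$ is $\#h$ plus the sum of the modes;
\item[(ii)] $\#\partial_v=\#\partial_t+2\,\#h$;
\item[(iii)] $g$ occurs only differentiated, and $f$ occurs undifferentiated at most $\#h$ times.
\end{enumerate}
The first two properties express invariance under the rescalings $(\zeta,\eta)\mapsto(\lambda\zeta,\eta/\lambda)$ and $(v,t)\mapsto(\lambda v,t/\lambda)$. The third is clear from the equation.

\st{Claim 4:}{Every homogeneous component of every $u_l$ is a finite sum of monomials $v^at^b$, with $a,b\in\frac1{N_0}\mathbb Z$.}

We first set up an order for induction. Give a component of degree $d$ the {\em level} $d$ if its mode is even, $d-1$ if it belongs to $f$ or $g$, and $d+1$ otherwise. In a term of $\mathcal N$, let $n_0$ and $n_1$ count the undifferentiated and the differentiated factors among $f$ and $g$. Let $n_2$ count the other factors of odd mode. Since $\deg h<-1$, the degree of the term is at most the sum of the levels minus
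$$(\#\partial_v+\#\partial_t-n_1)+(\#h-n_0)+n_2 .$$
By (i)--(iii), this number is at least $n_2$ and has the parity of $j$.

All levels are negative. This needs proof only for the odd modes of $V$. Take a component of highest degree $d$ among them. In its equation (\ref{rec}), every other term containing an odd mode of $V$ has degree less than $d$. The remaining terms have degree less than $-1$. Hence $d<-1$.

It follows that (\ref{rec}) expresses each component of $V$, and $\partial_v\partial_t$ of each component of $f$ and $g$, in terms of components of strictly higher level. Suppose that a homogeneous function has $\partial_v\partial_t$ equal to a finite sum of monomials. Then it is a polynomial in $\log(v/t)$ whose coefficients are such sums. If it is algebraic, the logarithm cannot occur. The claim follows by induction on decreasing level.

\medskip
Adding $ct^d$ to $G$, with $d\le\alpha-3$, changes $g$ by $-ct^d$ and otherwise changes $f,g,V$ only by terms of degree less than $d$. Repeating this, we replace $G$ by a formal series in $t$ for which {\em $g$ contains no pure power of $t$}. Claims 3 and 4 and equation (\ref{rec}) remain valid.

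Give a monomial $v^at^b$ of mode $j$, or a monomial $v^at^b\xi^j$ of $\mathcal N$, the {\em weight} $\omega=a+2j$. Call the monomials of $f$ with $a=0$ {\em exceptional}. They have weight $-2$.

\st{Claim 5:}{Every monomial of a $u_l$ satisfies $\omega\le j$. The non-exceptional ones satisfy
$$\omega\le\alpha-1\ \ (j\ge1),\qquad\omega\le\alpha-2\ \ (j=0,-1),\qquad\omega<\alpha-3\ \ (j\le-2).$$
The monomials of $\mathcal N$ satisfy $\omega<\alpha-1$. They satisfy $\omega<\alpha-2$ if $j\le1$ or $\alpha<0$, and $\omega<\alpha-3$ if $j\le-1$.}

We use the same induction. By (i) and (ii), the weight of a term of $\mathcal N$ is at most the sum of the weights of its factors, and so $\omega\le j$. The factors all have negative weight, and those of mode at most $0$ have weight less than $-1$. A non-zero term has a non-exceptional factor, since otherwise (ii) and (iii) provide a $\partial_v$ that kills it. There are now three estimates.
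\begin{itemize}
\item Always $\omega\le\alpha-1+\max\{\alpha-1,-2\}$. This is less than $\alpha-1$, and less than $\alpha-2$ if $\alpha<0$.
\item If $j\le1$, some factor has mode at most $0$. Whether or not it is exceptional, $\omega<\alpha-2$.
\item If $j\le-1$, either some factor has mode at most $-2$, or two factors have mode at most $0$. In each case $\omega<\alpha-3$.
\end{itemize}

On the left of (\ref{rec}), the operator $h\partial_v^2$ raises the mode by one and preserves the weight, while $\partial_v\partial_t$ lowers the weight by one. Both kill exceptional monomials. This gives the bounds for $V$. For monomials with $ab\neq0$, it gives $a<\alpha$ in $f$ and $a\le\alpha-3$ in $g$. The pure powers of $v$ in $f$ and $g$ are controlled by Claim 3, and $g$ has no pure power of $t$. This proves the claim.

\medskip
Put $\beta=\alpha-3$. We have just seen that the coefficient of $v^\alpha$ in $f$ is the constant $c_0$. By (\ref{rec}) with $l=-1$, the leading term of $u_{-1}$ in $v$ is $-4c_0\alpha(\alpha-1)h\,v^{\alpha-2}$. By (\ref{rec}) with $l=0$, the coefficient $\gamma(t)$ of $v^\beta$ in $g$ satisfies
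$$\gamma'=4c_0\,\alpha(\alpha-1)(\alpha-2)\,h^2\neq0 .$$
In particular $\gamma\ne0$.

Let $K=\C((t^{-1/N_0}))$ and $T=\xi/v^2$. By Claim 5, the weights in $g+V$ are bounded above, and for each weight the modes are bounded below. So we may regroup
$$\Xi:=g+V=\sum_{d\le\beta}\Xi_d(T)\,v^d,\qquad\Xi_d\in K((T)).$$
Likewise $f\in K((v^{-1/N_0}))$. The identity
$$p\big(v-G'(f+\xi),\ t,\ f+\xi,\ G+\xi^{-1}+\Xi\big)=0$$
holds monomial by monomial, so it survives the regrouping. It shows that $\Xi$ is algebraic over $K(T)((v^{-1/N_0}))$. Taking leading terms in $v$, we see that $\Xi_\beta$ is algebraic over $K(T)$. Subtracting it and repeating, we see that {\em every $\Xi_d$ is algebraic over $K(T)$}.

By Claim 5, $\mathcal N$ does not contribute to $\Xi_\beta=\sum_{l\ge0}p_lT^l$. So $p_0=\gamma$, and
$$l(l+2)p_l=4h(\beta-2l+2)(\beta-2l+1)p_{l-1}.$$
Thus
$$p_l=\gamma\,(16h)^l\,C_l,\qquad C_l=\frac{(a)_l(b)_l}{l!\,(3)_l},\qquad a=\frac{3-\alpha}2,\quad b=\frac{4-\alpha}2 .$$

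Suppose first that $0<\alpha<1$. Then the hypergeometric series $\sum C_lT^l$ is algebraic over $K(T)$, hence over $\C(T)$. Since $a$ and $b$ are not integers and the third parameter is $3$, its differential equation has irreducible monodromy \cite{BH} and has a solution with a logarithm at $T=0$. By irreducibility, one non-zero algebraic solution would make all solutions algebraic. This is a contradiction.

Suppose finally that $\alpha<0$. Then $\mathcal N$ does not contribute to the terms $q_lT^l$, $l\geq1$, of $\Xi_{\beta-1}$ either, and (\ref{rec}) gives
$$l(l+2)q_l=4h(\beta-2l+1)(\beta-2l)\,q_{l-1}+4(\beta-2l)\,p_l'.$$
Writing $q_l=(\beta-2l)\,p_l\,s_l$ for $l\ge0$, we obtain
$$s_l-s_{l-1}=\frac4{l(l+2)}\Big(\frac{\gamma'}\gamma+l\,\frac{h'}h\Big).$$
Here $h'\ne0$, because $h$ has degree $\alpha-2$. After discarding negative powers of $T$, rescaling $T$ and dividing by $\gamma$, we find that $\sum_{l\ge0}(\beta-2l)C_ls_lT^l$ is algebraic over $K(T)$.

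Its coefficients, together with those of an equation it satisfies, lie in a finitely generated extension of $\mathbb Q$ containing $\gamma'/\gamma$ and $h'/h$. Embed this field in $\C$. Then $s_l\sim4(h'/h)\log l$, while $C_l$ is asymptotic to a positive multiple of $l^{-\alpha-1/2}$. So the coefficients of the series are asymptotic to a non-zero multiple of $l^{1/2-\alpha}\log l$. As $T\to1^-$, its sum is therefore asymptotic to a non-zero multiple of
$$(1-T)^{\alpha-3/2}\log(1-T).$$
No algebraic function behaves in this way. This contradiction completes the proof of the Theorem. \hfill$\Box$

\section{Final Remarks}

\noindent{\bf Area growth.} The fibres $M_y$ are non-empty over a sector. By the monotonicity formula, the area of $M\cap B_R$ is therefore at least a constant times $R^m$ for large $R$. So, in any dimension, the Theorem applies whenever this area is $O(R^{\max\{2,n/2\}})$.

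\medskip\noindent{\bf The remaining cases.} We have not decided the question of \cite{BC} when $n\ge4$ and $m>\max\{2,n/2\}$. In $\R^5$, only $m=3$ is left. Propositions 1--4 hold for all $m$. Hence, in any counterexample, the center $\Sigma$ is not flat, and the leading term of its shape operator is nilpotent in every isotropic normal direction. This condition can be satisfied: it holds for the cone over the Veronese surface in $\R^5$. Excluding tubes around such cones seems to require a further idea.

\end{document}
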